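\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\qb}{\overline{\mathbb{Q}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Height bounds without regularity]
{Height bounds for affine automorphisms without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi and Lee proved a sharp inequality between the heights of $P$, $f(P)$ and $f^{-1}(P)$ for regular automorphisms $f$ of $\af^n$. We determine all automorphisms of affine varieties that satisfy this inequality, with the dynamical degrees as weights, for some function comparable to the Weil height. The answer is a condition on the growth of degrees alone. We also prove such an inequality, with the optimal forward weight, outside the periodic subvarieties of any automorphism of $\af^n$ whose first dynamical degree exceeds its second. Both results give canonical heights.
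\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an automorphism of $\af^n$ over $\qb$ of degree $d\ge2$, let $d'=\deg f^{-1}$, and let $h$ be the logarithmic Weil height. One calls $f$ \emph{regular} if $f$ and $f^{-1}$ have no common point of indeterminacy in $\pp^n$. The following theorem sharpens an estimate of Silverman~\cite{S1}. It is due to Kawaguchi~\cite{K1} for $n=2$, and to Lee~\cite{Lee} and Kawaguchi~\cite{K2} independently for all $n$.

\begin{thm}\label{KL}
If $f$ is regular, then there is a constant $C$ such that for all $P\in\af^n(\qb)$,
\[
 \frac1d\,h(f(P))+\frac1{d'}\,h(f^{-1}(P))\ge\Bigl(1+\frac1{dd'}\Bigr)h(P)-C .
\]
\end{thm}

The factor $1+1/dd'$ is optimal~\cite{K2}, so we turn to the hypothesis. In the plane it can be removed, if one uses the dynamical degree and allows a change of height. Write $h'\asymp h$ when $c_1h-c_3\le h'\le c_2h+c_3$ for some positive constants $c_i$. Kawaguchi~\cite{K1} proved the following.

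\begin{thm}\label{plane}
If $f$ is an automorphism of $\af^2$ with dynamical degree $\delta>1$, then there is a function $\widehat h\asymp h$ with
$\widehat h\circ f+\widehat h\circ f^{-1}=(\delta+\delta^{-1})\,\widehat h$.
\end{thm}

His proof conjugates $f$ to a regular automorphism, which is in general impossible for $n\ge3$. In this paper we find the exact range of validity of these two theorems.

Let $f$ now be an automorphism of any irreducible affine variety $X$ over $\qb$ of dimension $n$. Fix a finite morphism $\pi:X\to\af^n$, the identity if $X=\af^n$, and put $h(P)=h(\pi(P))$. The height given by any closed embedding of $X$ is $\asymp h$. Let $\lambda_0,\dots,\lambda_n$ be the dynamical degrees of $f$, and put
\[
 \delta_+=\lambda_1=\lim_{k\to\infty}(\deg f^k)^{1/k},\qquad
 \delta_-=\lambda_{n-1}=\lim_{k\to\infty}(\deg f^{-k})^{1/k}.
\]
The definitions are recalled in Section~\ref{sec:dom}.

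\begin{df}
Let $\alpha,\beta>1$. We say that $(K_{\alpha,\beta})$ \emph{holds on} a subset $U\subset X(\qb)$ if there are a function $h'\asymp h$ on $X(\qb)$ and a constant $C$ such that
\[
 \frac1\alpha\,h'(f(P))+\frac1\beta\,h'(f^{-1}(P))\ge\Bigl(1+\frac1{\alpha\beta}\Bigr)h'(P)-C
 \qquad\text{for all }P\in U.
\]
\end{df}

\begin{df}
We call $f$ \emph{balanced} if $\delta_+>1$ and
\begin{enumerate}
\item[(B1)] $\lambda_s=\delta_+^{\,s}=\delta_-^{\,n-s}$ for some $s$;
\item[(B2)] the two numbers $A_\pm=\sup_{k\ge0}\delta_\pm^{-k}\deg f^{\pm k}$ are finite.
\end{enumerate}
\end{df}

Regular automorphisms are balanced, with $A_\pm=1$~\cite{Sib}. So is every automorphism of an affine surface with $\delta_+>1$~\cite{BFJ}. Our main result, Theorem~\ref{main}, is that
\[
 (K_{\delta_+,\delta_-})\text{ holds on }X\quad\Longleftrightarrow\quad f\text{ is balanced}.
\]
When $f$ is not balanced, the inequality fails on every non-empty Zariski open set. No assumption is made on indeterminacy loci or on a compactification. We also obtain the converse of Theorem~\ref{KL} (Corollary~\ref{converse}).

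For other maps one has to accept smaller weights. Theorem~\ref{second} treats every automorphism of $\af^n$ with $\lambda_1>\lambda_2$. It says that the proper periodic subvarieties of positive dimension form a proper closed set $Y$, and that $(K_{\lambda_1,\beta})$ holds outside $Y$ whenever $1<\beta<\lambda_1/\lambda_2$. The weight $\lambda_1$ and the bound $\lambda_1/\lambda_2$ are optimal; we do not decide the endpoint $\beta=\lambda_1/\lambda_2$ in general. Together, the two theorems determine, for every automorphism of $\af^3$, the largest invariant open set on which some $(K_{\alpha,\beta})$ holds (Corollary~\ref{three}). An example shows that the same description is false on $\af^4$. Canonical heights are treated in Section~\ref{sec:can}.

Beyond the regular case, canonical heights have been constructed by Abboud~\cite{Ab} for automorphisms of affine surfaces, by Jonsson and Wulcan~\cite{JW} for polynomial maps of $\af^2$ with $\lambda_1>\lambda_2$, and by Silverman~\cite{S2} and Lin and Wang~\cite{LW} for monomial maps. For cohomologically hyperbolic maps in any dimension, Wang~\cite{W}, Matsuzawa and Wang~\cite{MW} and Xie~\cite{X} found recursive inequalities of the shape $(K_{\alpha,\beta})$; see also~\cite{MS}. These concern a high iterate, lose a little in both weights, and hold on an open set that need not be invariant. When $\lambda_1>\lambda_2$ they give $h(f^k(P))^{1/k}\to\lambda_1$ along generic orbits~\cite{MW}. We take from these papers the use of Siu's inequality in Section~\ref{sec:second}, and from~\cite{X} the idea of controlling a base locus through the density of the visits to it. General upper bounds for $h(f^k(P))$ are proved in~\cite{HS}.

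Throughout, $C$ denotes a constant that does not depend on the point or on the running indices and may change from line to line. We write $u^+=\max(u,0)$.

\section{Intersection Numbers and a Domination Principle}\label{sec:dom}

Since $f$ lifts to the normalization of $X$, we assume that $X$ is normal. Fix a number field $K$ over which $X$, $\pi$ and $f$ are defined. For a place $v$ of $K$, let $\cc_v$ be the completed algebraic closure of $K_v$, with the absolute value extending the usual one on $\qq$. Put $\cX=\coprod_vX(\cc_v)$.

\begin{df}
For a finite set $S\subset K[X]$, let $\ell_S=\log\max\{1,|g|:g\in S\}$, a function on $\cX$. Let $\cP$ be the set of positive rational multiples of these functions. Those with $S\subset K$ are called \emph{constants}, and are denoted by the letter $\kappa$.
\end{df}

The set $\cP$ is stable under sums, maxima and composition with $f^{\pm1}$. We put
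\[
 L=\ell_{\{\pi_1,\dots,\pi_n\}},\qquad L_k=L\circ f^k\quad(k\in\zz),\qquad \kappa_0=\ell_{\{2\}} .
\]
The usual weighted sum of $L_k(P)$ over all places is $h(f^k(P))$.

Let $S=\{g_1,\dots,g_r\}$. On a suitable normal compactification of $X$, the map $[1:g_1:\dots:g_r]$ is a morphism to $\pp^r$. Pulling back the hyperplane at infinity with its standard adelic metric gives a nef adelic divisor with Green function $\ell_S$. Thus each $\phi\in\cP$ defines a nef adelic $\qq$-divisor. Its underlying divisor $D_\phi$ is nef, effective and supported outside $X$. Divisors are always compared on a common compactification, and $D_\phi\le D_\psi$ holds if and only if $\phi\le\psi+\kappa$ for some constant $\kappa$.

We write $(\phi_1\cdots\phi_n)$ for the intersection number of the $D_{\phi_i}$, and $\la\phi_0\cdots\phi_n\ra$ for the arithmetic intersection number. Both are symmetric, multilinear and invariant under $f$, and we extend them to real linear combinations. We use the following known facts, for $\phi,\psi,\phi_i\in\cP$.

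\begin{enumerate}
\item[(F1)] Let $\theta$ be a linear combination of elements of $\cP$. Then $(\theta\,\phi_2\cdots\phi_n)\ge0$ if $D_\theta\ge0$, and $\la\theta\,\phi_1\cdots\phi_n\ra\ge0$ if $\theta\ge0$. For a constant $\kappa$ we have $D_\kappa=0$ and $\la\kappa\,\phi_1\cdots\phi_n\ra=|\kappa|\,(\phi_1\cdots\phi_n)$, where $|\kappa|=\sum_v[K_v:\qq_v]\kappa_v$.

\item[(F2)] (Hilbert--Samuel formulas; \cite[Corollary~1.4.41]{Laz}, \cite[Theorem~5.2.2]{YZ}.) Let $H^0(\phi)$ be the space of $g\in K[X]$ with $\dv g+D_\phi\ge0$, and $\widehat H^0(\phi)$ the set of $g\in K[X]$ with $\log|g|\le\phi$ on $\cX$. For $m\to\infty$ sufficiently divisible,
\[
 \frac{\dim H^0(m\phi)}{m^n/n!}\to(\phi^n),\qquad
 \frac{\log\#\widehat H^0(m\phi)}{m^{n+1}/(n+1)!}\to\la\phi^{n+1}\ra .
\]

\item[(F3)] (Khovanskii--Teissier inequalities; \cite[Theorem~1.6.1]{Laz}, \cite[Theorem~2.9]{Ik}.)
\[
 (\psi\,\phi^{n-1})^n\ge(\psi^n)(\phi^n)^{n-1},\qquad
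 \la\psi\,\phi^n\ra^{n+1}\ge\la\psi^{n+1}\ra\la\phi^{n+1}\ra^n .
\]

\item[(F4)] (Reverse Khovanskii--Teissier inequality; \cite{JL}.) If $M,N,N'$ are nef $\mathbb R$-divisors on a projective variety of dimension $r$, then
\[
 (M^r)(N^iN'^{\,r-i})\le\binom ri(N^iM^{r-i})(M^iN'^{\,r-i}).
\]
\end{enumerate}

Put $d_i(k)=(L_k^iL^{n-i})$, so that $(L_k^iL_{-l}^{n-i})=d_i(k+l)$. By (F4), $d_i(k+l)\le Cd_i(k)d_i(l)$. Hence the dynamical degree $\lambda_i=\lim d_i(k)^{1/k}$ exists, and
\begin{equation}\label{fekete}
 d_i(k)\ge c\,\lambda_i^k\qquad\text{for some }c>0.
\end{equation}
For $X=\af^n$ one can take $c=1$~\cite{RS}. We have $\lambda_0=\lambda_n=1$ and $\lambda_i(f^{-1})=\lambda_{n-i}(f)$, and the sequence $(\lambda_i)$ is log-concave; see~\cite{Da}. So the ratios $\mu_i=\lambda_i/\lambda_{i-1}$ satisfy
\[
 \delta_+=\mu_1\ge\dots\ge\mu_n=1/\delta_-,\qquad \mu_1\cdots\mu_n=1 .
\]
In particular $\delta_+>1$ implies $\delta_->1$. In that case (B1) says that each $\mu_i$ is $\delta_+$ or $1/\delta_-$. It implies that $0<s<n$ and that $\lambda_i<\lambda_s$ for $i\ne s$.

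We define $\deg f$ as the least real number $d$ with $D_{L_1}\le dD_L$. It is submultiplicative, and on $\af^n$ it is the usual degree.

\begin{lem}\label{growth}
For $k\ge0$ we have $\deg f^k\le d_1(k)\le(L^n)\deg f^k$. Moreover there is a constant $\kappa$, independent of $k$, such that
\[
 L_k\le(\deg f^k)\,L+\Bigl(\sum_{0\le j<k}\deg f^j\Bigr)\kappa .
\]
\end{lem}

\begin{proof}
On the normalization of $\pp^n$ in $K(X)$, the divisor $D_L$ is ample and Cartier, and its support is the whole boundary. There the poles of $\pi_i\circ f^k$ have order at most $(L_kL^{n-1})=d_1(k)$. This gives $\deg f^k\le d_1(k)$, and (F1) gives the other comparison.

Fix $v$, and let $H_k$ be the supremum of $L_k$ on $\{L=0\}\subset X(\cc_v)$. Let $g=\pi_i\circ f^k$, $e=\deg f^k$ and $N=\deg\pi$. For $r\ge1$, let $T^N+\sum_j c_jT^{N-j}$ be the characteristic polynomial of $g^r$ over $K(\pi)$. The $c_j$ are polynomials in $\pi$, and the roots at $y\in\cc_v^n$ are the values of $g^r$ on $\pi^{-1}(y)$. Hence $\deg c_j\le jre$, and $|c_j|\le2^N\exp(jrH_k)$ on the unit polydisc. By the maximum principle, $|c_j\circ\pi|\le2^N\exp(jr(H_k+eL))$ everywhere. Therefore $|g|^r\le2^{N+1}\exp(r(H_k+eL))$. Letting $r\to\infty$ we get
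\[
 L_k\le H_k+(\deg f^k)L .
\]
Composing with $f$ gives $H_{k+1}\le H_k+(\deg f^k)H_1$. Finally $H_0=0$, and $H_1\le\kappa_v$ for any constant $\kappa$ with $L_1\le(\deg f)L+\kappa$.
\end{proof}

The next theorem turns the vanishing of an intersection number into an inequality at every point. It is modeled on the domination principle of pluripotential theory~\cite{BT}. Its proof uses a uniform version of the strict monotonicity of volumes; compare~\cite{FKL}.

\begin{thm}\label{dom}
Let $\chi,\phi_1,\phi_2,\ldots\in\cP$.
\begin{enumerate}
\item Suppose that $D_{\phi_k}\le D_\chi$ for all $k$, that $\inf_k(\phi_k^n)>0$, and that $\bigl((L-\phi_k)^+\phi_k^{n-1}\bigr)\to0$. Then $D_L\le D_\chi$.
\item Suppose that $\phi_k\le\chi$ for all $k$, that $\inf_k\la\phi_k^{n+1}\ra>0$, and that $\la(L+\kappa_0-\phi_k)^+\phi_k^n\ra\to0$. Then $L\le\chi$ on $\cX$.
\end{enumerate}
\end{thm}

\begin{proof}
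(1) Put $\psi_k=\max(\phi_k,L)$. By hypothesis $(\psi_k\phi_k^{n-1})=(1+o(1))(\phi_k^n)$, and $(\phi_k^n)\le(\chi^n)$. So (F3) gives
\begin{equation}\label{gap}
 (\psi_k^n)-(\phi_k^n)\to0 .
\end{equation}
Suppose that a prime divisor $E$ has coefficient $e$ in $D_L$ and coefficient $e-\varepsilon<e$ in $D_\chi$. Then $e>0$, and some $\pi_i$ has a pole of order $e$ along $E$. For a non-zero polynomial $p$, the divisor $\dv p(\pi)+(\deg p)D_L$ is effective. Taking its degree with respect to an ample class shows that $\ord_Ep(\pi)\le T\deg p$, with $T$ independent of $p$.

Fix $0<t<1$ with $t(e+T)<\varepsilon$. For $m\ge1$ put $r=\lfloor tm\rfloor$ and
\[
 W_m=\{\pi_i^{m-r}p(\pi):p\in K[y_1,\dots,y_n],\ \deg p\le r\}\subset H^0(mL).
\]
A non-zero element of $W_m$ has a pole of order at least $me-r(e+T)>m(e-\varepsilon)$ along $E$. So $H^0(m\psi_k)$ contains the direct sum $H^0(m\phi_k)\oplus W_m$. By (F2), $(\psi_k^n)\ge(\phi_k^n)+t^n$ for every $k$, which contradicts~\eqref{gap}.

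(2) Put $\psi_k=\max(\phi_k,L+\kappa_0)$. As before, $\la\psi_k^{n+1}\ra-\la\phi_k^{n+1}\ra\to0$. Suppose that $L>\chi$ at a point of $X(\cc_v)$. Then there are an index $i$, numbers $\varepsilon,T>0$ and a non-empty open set $\Omega\subset X(\cc_v)$ on which
\[
 \chi+\varepsilon\le\log|\pi_i|\le T .
\]
The set $\Omega$ is Zariski dense and $\pi$ is generically \'etale, so $\pi(\Omega)$ contains a polydisc, say of radius $\varrho\le1$. Fix $0<t<1$ with $t(T+\log(2/\varrho))<\varepsilon/2$, and let $r=\lfloor tm\rfloor$. Let $W_m$ now be the set of $\pi_i^{m-r}p(\pi)$, where $p$ has degree at most $r$ and integer coefficients in $[0,2^r)$. For large $m$ we have $2^r\binom{n+r}{n}\le2^m$, so $W_m\subset\widehat H^0(m(L+\kappa_0))$.

Let $w=\pi_i^{m-r}p(\pi)$ be the difference of two distinct elements of $W_m$. A non-zero coefficient of top degree of $p$ has $v$-adic absolute value at least $2^{-r}$. It is unchanged when $p$ is expanded about the center of the polydisc. By Cauchy's estimate, $\sup_\Omega|p(\pi)|\ge(\varrho/2)^r$. Hence
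\[
 \sup_\Omega\,(\log|w|-m\chi)\ge m\varepsilon-rT-r\log(2/\varrho)\ge m\varepsilon/2 .
\]
For large $m$, therefore, $w$ is not a difference of two elements of $\widehat H^0(m\phi_k)$. So addition is injective on $\widehat H^0(m\phi_k)\times W_m$. Since $\psi_k\ge\kappa_0$, its image lies in $\widehat H^0(m'\psi_k)$ for every $m'>m$. As $\log\#W_m=r\binom{n+r}{n}\log2$, (F2) gives
\[
 \la\psi_k^{n+1}\ra\ge\la\phi_k^{n+1}\ra+(n+1)t^{n+1}\log2
\]
for every $k$. This is again a contradiction.
\end{proof}

\section{Proof of the Height Inequality for Balanced Automorphisms}

\begin{thm}\label{main}
Let $f$ be an automorphism of an irreducible affine variety $X$ over $\qb$ with $\delta_+>1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is balanced.
\item[(b)] $(K_{\delta_+,\delta_-})$ holds on $X$.
\item[(c)] $(K_{\delta_+,\delta_-})$ holds on some non-empty Zariski open set.
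\end{enumerate}
In this case there is a constant $C$ such that for all $P\in X(\qb)$ and all $k,l\ge0$,
\begin{equation}\label{sharp}
 \frac{A_+}{\delta_+^k}\,h(f^k(P))+\frac{A_-}{\delta_-^l}\,h(f^{-l}(P))\ge h(P)-C .
\end{equation}
\end{thm}

We first express $(K_{\alpha,\beta})$ in terms of $h$ alone.

\begin{lem}\label{convex}
If $(K_{\alpha,\beta})$ holds on $U$, then there are $B\ge1$ and $C$ such that
\begin{equation}\label{multi}
 h(P)\le B\bigl(\alpha^{-k}h(f^k(P))+\beta^{-l}h(f^{-l}(P))\bigr)+C
\end{equation}
whenever $k,l\ge0$ and $f^j(P)\in U$ for $-l<j<k$. Conversely, if $f(U)=U$ and \eqref{multi} holds for all $P\in U$ and $k,l\ge0$, then $(K_{\alpha,\beta})$ holds on $U$.
\end{lem}

\begin{proof}
Put $q=\alpha\beta$. The inequality $u_{j+1}/\alpha+u_{j-1}/\beta\ge(1+1/q)u_j$ says that the polygon with vertices $(q^j,\beta^ju_j)$ is convex at its $j$th vertex. For $k,l\ge1$, the chord joining the vertices of index $-l$ and $k$ takes at $1$ the value
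\begin{equation}\label{chord}
 \frac{1-q^{-l}}{1-q^{-k-l}}\,\alpha^{-k}u_k+\frac{1-q^{-k}}{1-q^{-k-l}}\,\beta^{-l}u_{-l} .
\end{equation}
Both fractions lie in $[1-1/q,1]$.

Subtracting a large constant from $h'$, we may take $C=0$ in $(K_{\alpha,\beta})$. Then $h'(P)$ is at most~\eqref{chord} with $u_j=h'(f^j(P))$, and \eqref{multi} follows. The cases $k=0$ and $l=0$ are trivial.

Conversely, for $P\in U$ let $\Gamma_P$ be the largest convex function on $(0,\infty)$ with $\Gamma_P(q^j)\le\beta^jh(f^j(P))$ for all $j\in\zz$. Put $h'(P)=\Gamma_P(1)$ on $U$, and $h'=h$ elsewhere. Then $\Gamma_P(q^j)=\beta^jh'(f^j(P))$, so $h'$ satisfies the required inequality. Also $h'(P)$ is the infimum of $h(P)$ and of the numbers~\eqref{chord} with $u_j=h(f^j(P))$. Hence $h'\asymp h$ by~\eqref{multi}.
\end{proof}

In the next two statements $f$ is balanced. For $k\ge0$, let $\cA_k\subset\cP$ be the set of maxima of finitely many functions $rL_j$, with $j\ge k$ and $r\in\qq\cap(0,\delta_+^{-j}]$. Define $\cB_k$ in the same way from $L_{-j}$ and $\delta_-^{-j}$. By Lemma~\ref{growth} and (B2), there is a constant $\kappa_1$ with
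\begin{equation}\label{up}
 L_{\pm k}\le A_\pm\delta_\pm^k(L+\kappa_1)\qquad(k\ge0).
\end{equation}
Composing with iterates of $f$, we find for $a\in\cA_k$, $b\in\cB_k$ and $|j|\le k$ that
\begin{equation}\label{ab}
 a\le A_+\delta_+^{-j}(L_j+\kappa_1),\qquad b\le A_-\delta_-^{\,j}(L_j+\kappa_1).
\end{equation}

\begin{lem}\label{sequence}
There are $a_k\in\cA_k$ and $b_k\in\cB_k$, for $k\ge1$, such that $\phi_k=a_k+b_k$ satisfies
\[
 \inf_k(\phi_k^n)>0\qquad\text{and}\qquad\bigl((L-\phi_k)^+\phi_k^{n-1}\bigr)\to0 .
\]
\end{lem}

\begin{proof}
Put
\[
 F(i,k,l)=\sup\{(a'\,a^{s-1}b^{n-s}):a'\in\cA_i,\ a\in\cA_k,\ b\in\cB_l\}.
\]
This is bounded by~\eqref{ab}, and it is non-increasing in each variable. For positive rationals $r\le1/\delta_+$ and $r'\le\delta_-$, the map $a\mapsto r\,a\circ f$ sends $\cA_k$ to $\cA_{k+1}$, and $b\mapsto r'\,b\circ f$ sends $\cB_l$ to $\cB_{l-1}$. Since $\delta_+^s=\delta_-^{n-s}$, we get $F(i,k,l)\le F(i+1,k+1,l-1)$ for $l\ge1$. Therefore
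\[
 F(0,2k,2k)\le F(k,3k,k)\le F(k,k,k)\le F(0,k,k).
\]
The monotone sequence $F(0,k,k)$ converges, so $F(0,k,k)-F(k,k,k)\to0$.

The set $\cA_k$ is stable under maxima, so $F(k,k,k)$ is the supremum of $(a^sb^{n-s})$ on $\cA_k\times\cB_k$. In particular $F(k,k,k)\ge\lambda_s^{-2k}d_s(2k)\ge c$, by (B1) and~\eqref{fekete}. Choose $a_k,b_k$ with
\[
 (a_k^sb_k^{n-s})\ge(1-2^{-k})F(k,k,k).
\]
Then $(\phi_k^n)\ge c/2$. Since $\max(L,a_k)\in\cA_0$, we have
\[
 \bigl((L-a_k)^+a_k^{s-1}b_k^{n-s}\bigr)\le F(0,k,k)-(a_k^sb_k^{n-s})\to0 .
\]
The choice of $a_k,b_k$ is symmetric in $f$ and $f^{-1}$, so also $\bigl((L-b_k)^+a_k^sb_k^{n-s-1}\bigr)\to0$.

It remains to show that each number $\bigl((L-\phi_k)^+a_k^ib_k^{n-1-i}\bigr)$ tends to $0$. For $i=s-1$ and $i=s$ this follows from the two limits above. For $i>s$, use $(L-\phi_k)^+\le L$ and~\eqref{ab} to bound it by $C\delta_+^{-ki}d_i(k)$. This tends to $0$ because $\lambda_i<\lambda_s<\delta_+^i$. The case $i<s-1$ is symmetric.
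\end{proof}

We now prove \eqref{sharp} at every place.

\begin{prop}\label{local}
There is a constant $\kappa$ such that for all $j,l\ge0$,
\[
 L\le A_+\delta_+^{-j}L_j+A_-\delta_-^{-l}L_{-l}+\kappa\qquad\text{on }\cX .
\]
\end{prop}

\begin{proof}
Choose $m$ with $A_\pm\delta_\pm^{-m}\le1/4$. By~\eqref{ab}, $D_{\phi_k}\le\frac14(D_{L_m}+D_{L_{-m}})$ for $k\ge m$. By Lemma~\ref{sequence} and Theorem~\ref{dom}(1), $D_L$ satisfies the same bound. So $L\le\frac14(L_m+L_{-m})+\kappa_2$ for some constant $\kappa_2$. The functions $M_j=(L_j-2\kappa_2)^+$ then satisfy
\begin{equation}\label{sub}
 0\le M_j\le L_j,\qquad M_j\le\tfrac14(M_{j+m}+M_{j-m}).
\end{equation}

We claim that $\la M_0\,a_k^ib_k^{n-i}\ra\to0$ for each $0\le i\le n$. The number $\la(L_j+\kappa_1)^{n+1}\ra$ does not depend on $j$. So \eqref{ab} and (B1) give
\begin{equation}\label{bez}
 \la(L_j+\kappa_1)\,a_k^ib_k^{n-i}\ra\le C\delta_+^{-ji}\delta_-^{\,j(n-i)}=C(\delta_+\delta_-)^{j(s-i)}\qquad(|j|\le k).
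\end{equation}
Let $i>s$. By~\eqref{up}, $M_0\le L\le A_-\delta_-^k(L_k+\kappa_1)$. Taking $j=k$ in~\eqref{bez}, we get $\la M_0\,a_k^ib_k^{n-i}\ra\le C\delta_+^{-k}$. The case $i<s$ is symmetric. For $i=s$, put $I(j)=\la M_j\,a_k^sb_k^{n-s}\ra$. Then $0\le I(j)\le C$ for $|j|\le k$ by~\eqref{bez}, and $I(j)\le\frac12\max\{I(j+m),I(j-m)\}$ by~\eqref{sub}. Hence $I(0)\le C2^{-\lfloor k/m\rfloor}$, and the claim is proved.

Put $\kappa_3=2\kappa_2+\kappa_0$ and $\phi_k'=\phi_k+\kappa_3$. Then $\la\phi_k'^{\,n+1}\ra\ge|\kappa_0|(\phi_k^n)$ is bounded away from $0$. The function $(L+\kappa_0-\phi_k')^+$ is at most $M_0$, and it has the same underlying divisor as $(L-\phi_k)^+$. By (F1), the claim and Lemma~\ref{sequence},
\[
 \la(L+\kappa_0-\phi_k')^+\phi_k'^{\,n}\ra\le\la M_0\,\phi_k^n\ra+n|\kappa_3|\bigl((L-\phi_k)^+\phi_k^{n-1}\bigr)\to0 .
\]
Let $\kappa\ge(A_++A_-)\kappa_1+\kappa_3$ be a constant. Given $j,l\ge0$, take rationals $r\ge A_+\delta_+^{-j}$ and $r'\ge A_-\delta_-^{-l}$, and put $\chi=rL_j+r'L_{-l}+\kappa$. By~\eqref{ab}, $\phi_k'\le\chi$ for all $k\ge\max(j,l)$. Theorem~\ref{dom}(2) gives $L\le\chi$. Now let $r$ and $r'$ decrease to their lower bounds.
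\end{proof}

For the converse we drop the assumption that $f$ is balanced. Write $\phi\preceq\psi$ if $((\psi-\phi)\,\theta_2\cdots\theta_n)\ge0$ for all $\theta_i\in\cP$. This relation is invariant under $f$.

\begin{lem}\label{spectrum}
Suppose that $(K_{\alpha,\beta})$ holds on a non-empty open set. Then there is $B$ such that
\begin{equation}\label{psef}
 L\preceq B(\alpha^{-k}L_k+\beta^{-l}L_{-l})\qquad(k,l\ge0),
\end{equation}
and no $\mu_i$ lies in the open interval $(1/\beta,\alpha)$.
\end{lem}

\begin{proof}
For fixed $k,l$, inequality~\eqref{multi} holds on a non-empty open set. Letting $h(P)\to\infty$ on a curve that meets this set, we see that $B(\alpha^{-k}D_{L_k}+\beta^{-l}D_{L_{-l}})-D_L$ has non-negative degree on the curve. This applies to general complete intersections of very ample divisors. Nef classes are limits of ample ones, so \eqref{psef} follows.

Put $J=(L\,L_k^{i-1}L_{-k}^{n-i})$. By~\eqref{psef},
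\[
 J\le B\bigl(\alpha^{-k}d_i(2k)+\beta^{-k}d_{i-1}(2k)\bigr).
\]
The intersection of $i-1$ general members of the big and base point free system $|D_{L_k}|$ is a variety, by Bertini's theorem. On it, (F4) with $M=L$, $N=L_k$, $N'=L_{-k}$ and exponent $1$ gives
\[
 d_{i-1}(k)\,d_i(2k)\le n\,d_i(k)\,J .
\]
Taking $k$th roots, we obtain $\lambda_{i-1}\lambda_i\le\max(\lambda_i^2/\alpha,\ \lambda_{i-1}^2/\beta)$. Thus $\mu_i\ge\alpha$ or $\mu_i\le1/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Assume (a). Summing Proposition~\ref{local} over the places gives~\eqref{sharp} on the normalization of $X$, and hence on $X$. Lemma~\ref{convex} then gives (b), which implies (c).

Assume (c), which passes to the normalization. Lemma~\ref{spectrum} gives (B1), and also~\eqref{psef} with $(\alpha,\beta)=(\delta_+,\delta_-)$. Put $\rho_\pm(k)=\delta_\pm^{-k}\deg f^{\pm k}$. These sequences are at least $1$ and grow subexponentially. By symmetry it suffices to bound $\rho_-$. Fix $m,l\ge0$ and put
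\[
 a=\delta_+^{-m}L_m,\qquad b=\delta_-^{-l}L_{-l},\qquad R=(\delta_+\delta_-)^m,\qquad M=Ra+b .
\]
The constants $C$ below do not depend on $m$ or $l$.

For $k\ge m$, \eqref{psef} gives $L_m\preceq B(\delta_+^{m-k}L_k+\delta_-^{-m-l}L_{-l})$. So $M\preceq(B+1)(b+R\delta_+^{-k}L_k)$. Since $\lambda_i<\lambda_s$ for $i>s$, it follows that
\[
 (L_k^sM^{n-s})\le C\lambda_s^{-l}d_s(k+l)+o(d_s(k))\qquad(k\to\infty).
\]
There are infinitely many $k$ with $d_s(k+l)\le2\lambda_s^ld_s(k)$, because $d_s(k)^{1/k}\to\lambda_s$. For a large such $k$ we get $(L_k^sM^{n-s})\le Cd_s(k)$. Now (F4), with $N=L_k$ and $N'=L$, yields
\[
 (M^n)\le C(M^sL^{n-s})\le C\bigl(R\rho_+(m)+\rho_-(l)\bigr)^s .
\]

On the other hand, Lemma~\ref{growth} and~\eqref{psef} give
\[
 \rho_-(l)\le(b\,L^{n-1})\le C\sum_{i=0}^n(a^ib^{n-i}).
\]
For $i\ge s$ we have $(a^ib^{n-i})\le R^{-s}(M^n)$. For $i<s$ we have $\lambda_i<\lambda_s<\delta_-^{n-i}$, so
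\[
 (a^ib^{n-i})\le\rho_+(m)^i\,\delta_-^{-l(n-i)}d_i(l)\le C\rho_+(m)^s .
\]
Altogether,
\[
 \rho_-(l)\le C\bigl(\rho_+(m)+\rho_-(l)/R\bigr)^s .
\]
Given $l$, take the least $m$ with $R\ge\rho_-(l)$. As $\rho_+$ is subexponential,
\[
 \rho_-(l)\le C\rho_+(m)^s\le CR^{1/2}\le C\rho_-(l)^{1/2}.
\]
So $\rho_-$ is bounded, and (a) holds.
\end{proof}

\begin{cor}\label{converse}
Let $f$ be an automorphism of $\af^n$ with $d=\deg f\ge2$ and $d'=\deg f^{-1}$. If the inequality of Theorem~$\ref{KL}$, or just $(K_{d,d'})$, holds on a non-empty open set, then $f$ is regular.
\end{cor}

\begin{proof}
All $\mu_i$ lie in $[1/d',d]$. By Lemma~\ref{spectrum} they are endpoints, so $\lambda_s=d^s=d'^{\,n-s}$ for some $s$. Let $\phi=\max(L_1/d,L_{-1}/d')$. Then $D_\phi\le D_L$, and \eqref{fekete} with $c=1$ gives
\[
 1\le\lambda_s^{-2}d_s(2)\le(\phi^n)\le(L\,\phi^{n-1})\le(L^n)=1 .
\]
Theorem~\ref{dom}(1), with $\phi_k=\chi=\phi$, shows that $D_\phi=D_L$. If $f$ and $f^{-1}$ had a common point of indeterminacy, the exceptional divisor of its blowup would have coefficient $1$ in $D_L$, at most $d-1$ in $D_{L_1}$, and at most $d'-1$ in $D_{L_{-1}}$. This contradicts $D_\phi=D_L$.
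\end{proof}

\section{Proof of the Height Inequality When $\lambda_1>\lambda_2$}\label{sec:second}

\begin{thm}\label{second}
Let $f$ be an automorphism of $\af^n$ over $\qb$ with $\lambda_1>\lambda_2$. Let $Y$ be the union of the periodic irreducible subvarieties $V$ with $0<\dim V<n$. Then $Y$ is a proper Zariski closed set, and $(K_{\lambda_1,\beta})$ holds on $\af^n\smallsetminus Y$ for every $1<\beta<\lambda_1/\lambda_2$. If $\alpha>\lambda_1$ or $\beta>\lambda_1/\lambda_2$, then $(K_{\alpha,\beta})$ holds on no non-empty open set.
\end{thm}

The last assertion is contained in Lemma~\ref{spectrum}. Write $\delta=\lambda_1$. We use a theorem of Dang and Favre~\cite[Theorem~1]{DF}, proved in~\cite{BFJ} for surfaces: if $\lambda_1^2>\lambda_2$, then
\begin{equation}\label{DF}
 d_1(k)=c\,\delta^k\bigl(1+O(\rho^k)\bigr)\qquad\text{for some }c>0\text{ and }\rho<1 .
\end{equation}
Thus $A_+<\infty$, and Lemma~\ref{growth} gives
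\begin{equation}\label{hup}
 h(f^k(P))\le C\delta^k(h(P)+1)\qquad(k\ge0).
\end{equation}
The second dynamical degree enters through the following elimination lemma.

\begin{lem}\label{elim}
Let $p,q_1,\dots,q_n$ be polynomials on $\af^n$, with $p$ non-constant, and let $q=(q_1,\dots,q_n)$. Suppose that their degrees, and the height of the affine point formed by all their coefficients, are at most $N$. Then for all $P\in\af^n(\qb)$,
\[
 h(q(P))\le\frac{\deg q}{\deg p}\,h(p(P))+(\ell_p\,\ell_q\,L^{n-2})\,h(P)+O_n(N^3).
\]
\end{lem}

\begin{proof}
Put $a=\deg p$, $b=\deg q$ and $I=(\ell_p\,\ell_q\,L^{n-2})\le N^2$. After a substitution $x_i\mapsto x_i+w_ix_1$ for $i\ge2$, with integers $0\le w_i\le N$, the monomial $x_1^a$ occurs in $p$. This changes $h(P)$ by $O(\log2N)$, and the coefficients now have height $O(N^2)$.

Let $y=(x_2,\dots,x_n)$. The ring $\qb[x]$ is free of rank $a$ over $\qb[p,y]$. Let
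\[
 Q_j(u,t,y)=u^a+\sum_{i=1}^ac_{ij}(t,y)\,u^{a-i}
\]
be the characteristic polynomial of $q_j$, so that $Q_j(q_j,p,y)=0$. We need three properties of $Q_j$.

First, $\deg_tc_{ij}\le ib/a$. Indeed, for fixed $y$ and $t\to\infty$ in $\cc$, the solutions $x_1$ of $p=t$ are $O(|t|^{1/a})$, so the roots of $Q_j$ are $O(|t|^{b/a})$.

Second, $\deg_yQ_j\le I$. Indeed, the divisor of $Q_j$ is the push-forward of $\af^n$ under the finite map $(q_j,p,y)$. Take its closure in $\pp^1\times\pp^1\times\pp^{n-1}$. The projection formula gives $\deg_yQ_j=(\ell_{q_j}\,\ell_p\,\ell_y^{n-2})\le I$.

Third, the coefficients of the $Q_j$ have height $O(N^3)$. Indeed, $\pm Q_j$ is the resultant of $p-t$ and $u-q_j$ in $x_1$, a determinant of size at most $2N$, divided by at most the $N$th power of the coefficient of $x_1^a$ in $p$.

Let $\|\cdot\|_v$ be the maximum norm on coordinates or coefficients. The usual bound for the roots of a monic polynomial now gives
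\[
 \log^+|q_j(P)|_v\le\frac ba\log^+|p(P)|_v+I\log^+\|P\|_v+\log^+\|Q_j\|_v+\epsilon_v .
\]
Here $\epsilon_v=0$ at finite places and $\epsilon_v=O(\log2N)$ at infinite ones. Take the maximum over $j$ and sum over $v$.
\end{proof}

\begin{prop}\label{limit}
The limit $\widehat h_+(P)=\lim\delta^{-k}h(f^k(P))$ exists, and there is $\theta<1$ such that
\[
 \bigl|\delta^{-k}h(f^k(P))-\widehat h_+(P)\bigr|\le C\theta^k(h(P)+1)\qquad(k\ge0).
\]
Moreover $\widehat h_+$ vanishes on every proper closed set $V$ with $f(V)\subset V$.
\end{prop}

\begin{proof}
Write $h_j=h(f^j(P))$. Apply Lemma~\ref{elim} with $p$ a coordinate of $f^j$ of maximal degree and $q=f^{j+1}$, and then with $j$ and $j+1$ exchanged. We can take $N\le C^{j+1}$, and $(L_jL_{j+1}L^{n-2})\le Cd_2(j)$. This gives
\[
 \Bigl|\frac{h_{j+1}}{d_1(j+1)}-\frac{h_j}{d_1(j)}\Bigr|\le C\,\frac{d_2(j)}{\delta^j}\,h_0+C^{j+1}.
\]
Enlarge $\rho<1$ so that $\rho>\lambda_2/\delta$. By \eqref{DF} and~\eqref{hup},
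\[
 |\delta^{-j-1}h_{j+1}-\delta^{-j}h_j|\le C\rho^jh_0+C^{j+1}.
\]
Apply this to the point $f^{k-j}(P)$, where $0\le j\le k$, and use~\eqref{hup} again:
\[
 |\delta^{-k-1}h_{k+1}-\delta^{-k}h_k|\le C\rho^j(h_0+1)+C^{j+1}\delta^{j-k}.
\]
With $j=\lfloor\varepsilon k\rfloor$ for a small fixed $\varepsilon>0$, both terms decay exponentially in $k$. This proves the first assertion.

Let $g$ be a non-constant polynomial vanishing on $V$. Lemma~\ref{elim}, with $p=g\circ f^j$ and $q=f^j$, gives
\[
 h(f^j(P))\le(\deg g)\,d_2(j)\,h(P)+O_j(1)\qquad(P\in V).
\]
Fix $j$ with $(\deg g)d_2(j)<\delta^j$ and iterate. It follows that $\widehat h_+=0$ on $V$.
\end{proof}

\begin{lem}\label{generic}
Let $\eta>\lambda_2/\lambda_1$. There are $m\ge1$ and a proper closed set $Z$ such that
\[
 h(f^m(P))\le\eta^mh(P)+C\bigl(\widehat h_+(P)+1\bigr)\qquad(P\notin Z).
\]
\end{lem}

\begin{proof}
For $t>0$ and $k\ge m$, put $M=L+t\delta^{-k}L_k$. Then $(M^n)\ge nt$. We have $D_{L_k}\le A_+\delta^{k-m}D_{L_m}$ and $\delta^{-2k}d_2(k)\to0$. So for fixed $m$ and $t$,
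\[
 (L_mM^{n-1})\le d_1(m)+(n-1)\,tA_+\delta^{-m}d_2(m)+o(1)\qquad(k\to\infty).
\]
Choose first $m$ and then $t$ so large that $n(L_mM^{n-1})<\frac12\eta^m(M^n)$ for all large $k$. By Siu's inequality \cite[Theorem~2.2.15]{Laz}, the divisor $\frac12\eta^mD_M-D_{L_m}$ is then big. Hence, outside a proper closed set depending on $k$,
\[
 h(f^m(P))\le\tfrac12\eta^m\bigl(h(P)+t\delta^{-k}h(f^k(P))\bigr)+O_k(1).
\]
By Proposition~\ref{limit}, we can fix $k$ so large that $t\delta^{-k}h\circ f^k\le t\,\widehat h_++h+1$.
\end{proof}

The next lemma is a uniform form of the weak dynamical Mordell--Lang property.

\begin{lem}\label{visits}
Let $g$ be an automorphism of $\af^n$, let $Z$ be a proper closed set, and let $\varepsilon>0$. There are a proper closed set $Y'$ with $g(Y')=Y'$ and a constant $C$ such that
\[
 \#\{0\le j<N:g^j(P)\in Z\}\le\varepsilon N+C\qquad(N\ge1,\ P\notin Y').
\]
\end{lem}

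\begin{proof}
We use induction on $\dim Z$, the empty set being trivial. We may assume that $Z$ is irreducible. If $Z$ is periodic, let $Y'$ be its orbit. Otherwise take an integer $R>2/\varepsilon$. The set $Z'=\bigcup_{j=1}^R(Z\cap g^{-j}(Z))$ has smaller dimension than $Z$. Each visit to $Z\smallsetminus Z'$ is followed by $R$ steps outside $Z$. It now suffices to apply the induction hypothesis to $Z'$ and $\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{second}$]
Choose $\eta$ with $\lambda_2/\lambda_1<\eta<1/\beta$, and take $m$ and $Z$ from Lemma~\ref{generic}. On $Z$ we still have $h(f^m(P))\le d_1(m)h(P)+C$. Choose $\varepsilon>0$ with $\eta^m(d_1(m)/\eta^m)^\varepsilon<\beta^{-m}$, and apply Lemma~\ref{visits} to $g=f^m$. Enlarge $Y'$ so that $f(Y')=Y'$.

Compose these estimates over $N$ steps of $g$, where $N$ is large and fixed, and put $r=mN$. Since $\widehat h_+\circ f=\delta\,\widehat h_+$, we obtain
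\[
 h(P)\le\beta^{-r}h(f^{-r}(P))+C\bigl(\widehat h_+(P)+1\bigr)\qquad(P\notin Y').
\]
When this is iterated, the error terms form a convergent geometric series. Using $h\circ f^{\pm1}\asymp h$ to pass from multiples of $r$ to all $l$, we get
\begin{equation}\label{stable}
 h(P)\le C\bigl(\widehat h_+(P)+\beta^{-l}h(f^{-l}(P))+1\bigr)\qquad(l\ge0,\ P\notin Y').
\end{equation}
By~\eqref{hup}, $\widehat h_+(P)=\delta^{-k}\widehat h_+(f^k(P))\le C\delta^{-k}(h(f^k(P))+1)$. So \eqref{multi} holds outside $Y'$, with $\alpha=\lambda_1$.

It remains to compare $Y'$ with $Y$. Let $P\notin Y'$ satisfy $\widehat h_+(P)=0$. Applying~\eqref{stable} to $f^l(P)$ shows that the forward orbit of $P$ has bounded height. By Northcott's theorem $P$ is periodic. Letting $l\to\infty$ in~\eqref{stable} then gives $h(P)\le C$.

Now let $V$ be irreducible and periodic, with $0<\dim V<n$. By Proposition~\ref{limit}, $\widehat h_+=0$ on $V$. So $h$ is bounded on $V\smallsetminus Y'$, which forces $V\subset Y'$. Conversely, every component of $Y'$ is periodic. Hence $Y$ is the union of the components of $Y'$ of positive dimension. The finitely many points of $Y'\smallsetminus Y$ only affect the constant in~\eqref{multi}, and Lemma~\ref{convex} finishes the proof.
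\end{proof}

Call a periodic irreducible subvariety $V$ of positive dimension \emph{hyperbolic} if its return map has no ratio $\mu_i$ equal to $1$. A curve is never hyperbolic. A surface is hyperbolic when its return map has $\lambda_1>1$, and $\af^3$ is hyperbolic when $\lambda_1\ne\lambda_2$.

\begin{cor}\label{three}
Let $f$ be any automorphism of $\af^3$ over $\qb$. Let $E$ be the union of the non-hyperbolic periodic irreducible subvarieties $V\subseteq\af^3$ of positive dimension. Then $E$ is Zariski closed, and its complement is the largest invariant open set on which $(K_{\alpha,\beta})$ holds for some $\alpha,\beta>1$.
\end{cor}

\begin{proof}
Since $h\circ f^{\pm1}\asymp h$, inequality~\eqref{multi} holds on an invariant set for $(f,\alpha,\beta)$ if and only if it holds there for $(f^r,\alpha^r,\beta^r)$. Suppose that $(K_{\alpha,\beta})$ holds on an invariant open set $U$, and that $U$ meets a periodic subvariety $V$. Lemmas~\ref{convex} and~\ref{spectrum}, applied to the return map of $V$, show that $V$ is hyperbolic. Hence $U\cap E=\emptyset$.

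This settles the case $\lambda_1=\lambda_2$. Otherwise we may assume $\lambda_1>\lambda_2$, replacing $f$ by $f^{-1}$. Let $E'\subset E$ be the union of the non-hyperbolic components of $Y$. The other components of $Y$ are surfaces whose return maps are balanced, by~\eqref{DF}. So an inequality~\eqref{multi} holds on the orbit of each of them by Theorem~\ref{main}, and one holds outside $Y$ by Theorem~\ref{second}. Taking the smallest of these finitely many weights, we get $(K_{\alpha,\beta})$ on $\af^3\smallsetminus E'$. By the first paragraph, $E=E'$.
\end{proof}

\section{Canonical Height Functions}\label{sec:can}

Part (1) of the next theorem extends Kawaguchi's canonical heights \cite{K1,K2} to all balanced automorphisms. Part (2) proves Silverman's conjecture~\cite{S2} that Zariski dense orbits have positive canonical height, for automorphisms of $\af^n$ with $\lambda_1>\lambda_2$.

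\begin{thm}
Put $\widehat h_\pm(P)=\limsup_{k\to\infty}\delta_\pm^{-k}h(f^{\pm k}(P))$.
\begin{enumerate}
\item Let $f$ be a balanced automorphism of an affine variety, and put $\widehat h=A_+\widehat h_++A_-\widehat h_-$. Then $h-C\le\widehat h\le(A_+^2+A_-^2)h+C$ and
\[
 \frac1{\delta_+}\,\widehat h\circ f+\frac1{\delta_-}\,\widehat h\circ f^{-1}=\Bigl(1+\frac1{\delta_+\delta_-}\Bigr)\widehat h .
\]
Each of $\widehat h$, $\widehat h_+$, $\widehat h_-$ vanishes exactly at the periodic points, and these form a set of bounded height.
\item Let $f$ and $Y$ be as in Theorem~$\ref{second}$. The following are equivalent: $\widehat h_+(P)>0$; the forward orbit of $P$ is Zariski dense; $P$ is neither periodic nor in $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The bounds on $\widehat h$ follow from \eqref{sharp} and~\eqref{up}. The functional equation follows from $\widehat h_\pm\circ f^{\pm1}=\delta_\pm\widehat h_\pm$. Periodic points have $\widehat h=0$, and so $h\le C$. If $\widehat h_+(P)=0$, then $h(f^k(P))\le A_-\delta_-^{-k}\widehat h_-(P)+C$ is bounded for $k\ge0$. So $P$ is periodic by Northcott's theorem. The same argument applies to $\widehat h_-$.

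(2) If the orbit is not dense, then $\widehat h_+(P)=0$ by Proposition~\ref{limit}. If $\widehat h_+(P)=0$, then $P$ is periodic or lies in $Y$, by the proof of Theorem~\ref{second}. In either of these cases the orbit is not dense.
\end{proof}

\section{Examples}

Let
\[
 f(x,y,z)=(y,\ z,\ x+yz^2).
\]
The degrees of the successive coordinates along an orbit satisfy $e_{k+2}=2e_{k+1}+e_k$ for $f$, and $e_{k+2}=e_{k+1}+2e_k$ for $f^{-1}$. So $\lambda_1=1+\sqrt2$ and $\lambda_2=2$. No power of $\lambda_1$ is an integer, so no iterate of $f$ is conjugate to a regular automorphism. Theorem~\ref{second} applies. The set $Y$ is not empty, because $f$ permutes the three coordinate axes.

The next two maps act on $\af^4$. They are skew products over the H\'enon map $g(x_0,x_1)=(x_1,x_1^2-x_0)$, and their $k$th iterates have degree $2^k$ in $(y_0,y_1)$. By the product formula~\cite{DN}, both have dynamical degrees $1,2,4,2,1$. So both satisfy (B1).

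The first is
\[
 f(x_0,x_1,y_0,y_1)=(x_1,\ x_1^2-x_0,\ y_1,\ y_1^2+x_1^3-y_0).
\]
By induction, the leading form of the last coordinate of $f^k$ is a positive multiple of $x_1^{3\cdot2^{k-1}}$, and $\deg f^k=3\cdot2^{k-1}$ for $k\ge1$. Exchanging the indices $0$ and $1$ conjugates $f$ to $f^{-1}$. So $f$ is balanced, with $A_\pm=3/2$, and Theorem~\ref{main} applies. No iterate is regular, since $\deg f^{2k}<(\deg f^k)^2$.

The second is
\[
 f(x_0,x_1,y_0,y_1)=\bigl(x_1,\ x_1^2-x_0,\ y_1,\ y_0+(x_1^2-2x_0)y_1^2\bigr).
\]
We claim that no $(K_{\alpha,\beta})$ holds on a non-empty invariant open set $U$. Write $f^j(P)=(x_j,x_{j+1},y_j,y_{j+1})$. Then
\[
 x_{j+1}+x_{j-1}=x_j^2,\qquad y_{j+1}-y_{j-1}=(x_{j+1}-x_{j-1})\,y_j^2 .
\]
These relations are preserved by $j\mapsto2-j$. On the hypersurface $H=\{x_1^2=2x_0\}$ we have $x_2=x_0$ and $y_2=y_0$. So $x_{2-j}=x_j$ and $y_{2-j}=y_j$ for all $j$, and
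\[
 h(f^{1-k}(P))=h(f^k(P))\qquad(P\in H).
\]

The map $g$ has no periodic curve, by Theorem~\ref{KL} and Lemma~\ref{spectrum}. Hence the orbit of $H$ is Zariski dense, and $U$ meets $H$. Let $\Pi\subset H$ be a plane $\{(x_0,x_1)=\text{const}\}$ that meets $U$. Given $k\ge1$, choose a line $\Lambda$ in the plane $f^k(\Pi)$ that meets $U$. The restriction of $f^{-k}$ to $\Lambda$ is a non-constant polynomial map, so $h(f^k(P))\le h(P)+O_k(1)$ on the curve $f^{-k}(\Lambda)$. Letting $h(P)\to\infty$ on this curve in~\eqref{multi}, with $l=k-1$, we would get $1\le B(\alpha^{-k}+\beta^{1-k})$. This is false for large $k$, which proves the claim.

Thus (B2) does not follow from (B1), and Corollary~\ref{three} does not extend to $\af^4$.

\end{document}
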